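\documentclass[english,a4paper,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{babel}
\usepackage{hyperref}

\newcommand{\dOmega}{{\partial\Omega}}
\newcommand{\veps}{\varepsilon}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of Monge-Amp\`ere boundary measures]
{A short construction of Monge-Amp\`ere boundary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Cegrell--Kemppe boundary measures and their Lelong--Jensen
formula from a single two-sided inequality. We also shorten and extend
the related results on boundary values and approximation.
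\end{abstract}

\maketitle

\section{Introduction}

\noindent
The aim of this note is to give a simple proof of the central result of
Cegrell and Kemppe \cite{CK}: the swept-out Monge-Amp\`ere measures of a
function in the class $\calF$ converge to a measure on the boundary, and they
satisfy a Lelong--Jensen formula extending that of Demailly \cite{Dem}.
This is the content of Theorems 3.1 and 3.2 in \cite{CK}, on which the rest of
that paper builds. We prove both at once in Section \ref{sec_constr}, by
comparing three integrals. The standard facts that we use are stated in Section
\ref{sec_prel}. No result from \cite{CK} is assumed.

The last two sections are not needed for the main theorem. In Section
\ref{sec_bdryval} we give short proofs of the two theorems in \cite{CK} that
identify boundary values, and extend them from $\calF^a$ to $\calF$.
Section \ref{sec_more} contains a new proof of the approximation theorem in
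\cite{CK}, which shows that its extra hypotheses on the domain and on the
measure can all be dropped.

\section{Preliminaries}\label{sec_prel}

\noindent
Throughout, $\Omega\subset\mathbb C^n$, $n\ge2$, is a bounded hyperconvex
domain, that is, a bounded domain with a negative plurisubharmonic exhaustion
function. Measures are positive, and weak* convergence is tested against
$C(\bar\Omega)$. We work with the following subclasses of $PSH^-(\Omega)$, the
nonpositive plurisubharmonic functions (see \cite{Ceg04}):
\begin{itemize}
\item $u\in\calE_0(\Omega)$ if $u$ is bounded, tends to $0$ at $\dOmega$, and
$\int_\Omega(dd^cu)^n<+\infty$;
\item $u\in\calF(\Omega)$ if $u$ is a decreasing limit of functions in
$\calE_0(\Omega)$ with uniformly bounded total Monge-Amp\`ere mass;
\item $u\in\calF^a(\Omega)$ if $u\in\calF(\Omega)$ and $(dd^cu)^n$ vanishes on
pluripolar sets;
\item $h\in\calE(\Omega)$ if for every open $\omega\subset\subset\Omega$ some
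$h_\omega\in\calF(\Omega)$ satisfies $h_\omega\ge h$, with equality on
$\omega$.
\end{itemize}
Each class is a convex cone, and contains every function in $PSH^-(\Omega)$
that majorizes one of its members. Bounded functions in $PSH^-(\Omega)$ belong
to $\calE(\Omega)$, and functions in $\calF(\Omega)$ have finite total
Monge-Amp\`ere mass. For $u_1,\dots,u_n\in\calE(\Omega)$ the measure
$dd^cu_1\wedge\ldots\wedge dd^cu_n$ is symmetric and multilinear. It is also
local: its restriction to an open set depends only on the restrictions of the
$u_k$ to that set.

Our main tool is Cegrell's integration by parts \cite[Section 3]{Ceg04}.

\begin{theorem}\label{th_pi}
For $u_0,\dots,u_n\in\calF(\Omega)$, the quantity
$$e(u_0,\dots,u_n)=\int_\Omega(-u_0)\,dd^cu_1\wedge\ldots\wedge dd^cu_n
\in[0,+\infty]$$
is symmetric in its $n+1$ arguments.
\end{theorem}

Since any argument can be moved to the first place, $e$ is \emph{monotone}:
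replacing an argument by a larger function does not increase $e$.

We also need three basic facts. The first two are from \cite{BT82}, and the
third is Theorem 5.8 in \cite{Ceg04}.

\begin{lemma}\label{l_basic}\leavevmode
\begin{enumerate}[(i)]
\item If $g\in\calE_0(\Omega)$ and $(dd^cg)^n=0$, then $g=0$.
\item If a sequence in $PSH^-(\Omega)$ increases to $f$, then the upper
semicontinuous regularization $f^*$ is in $PSH^-(\Omega)$, and $f=f^*$ outside
a pluripolar set.
\item Every pluripolar subset of $\Omega$ is contained in $\{\psi=-\infty\}$
for some $\psi\in\calF(\Omega)$.
\end{enumerate}
\end{lemma}

Finally we recall the sweeping procedure. Exhaust $\Omega$ by strictly
pseudoconvex domains $\Omega_j\subset\subset\Omega_{j+1}$, and for
$u\in\calF(\Omega)$ put
$$u^j=\sup\,\{\varphi\in PSH(\Omega):\varphi\le u\text{ on }
\Omega\setminus\Omega_j\}.$$
Then $u^j\in\calF(\Omega)$ is maximal on $\Omega_j$, and (see
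\cite{Ceg08,Bl04})
\begin{equation}\label{uj}
u\le u^j\le u^{j+1},\qquad u^j=u\ \text{ on }\Omega\setminus\Omega_j,\qquad
(dd^cu^j)^n=0\ \text{ on }\Omega_j.
\end{equation}

\section{Construction of $\mu_u$ and the Lelong--Jensen formula}
\label{sec_constr}

\noindent
In this section we prove the main theorem.

\begin{theorem}[Cegrell--Kemppe]\label{th_main}
Let $u\in\calF(\Omega)$.
\begin{enumerate}[(i)]
\item Let $h\in\calE(\Omega)$ be such that $\int_\Omega h\,(dd^cu)^n>-\infty$
and $dd^ch\wedge(dd^cu)^{n-1}$ vanishes on pluripolar sets. Then
\begin{equation}\label{formula}
\lim_{j\to\infty}\int_\Omega h\,(dd^cu^j)^n=
\int_\Omega h\,(dd^cu)^n-\int_\Omega u\,dd^ch\wedge(dd^cu)^{n-1},
\end{equation}
and all terms are finite.
\item The same conclusion holds for every
$h\in PSH(\Omega)\cap L^\infty(\Omega)$.
\item The measures $(dd^cu^j)^n$ converge weak* to a measure $\mu_u$ on
$\dOmega$. It has total mass $\int_\Omega(dd^cu)^n$ and is independent of the
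sequence $\{\Omega_j\}$.
\end{enumerate}
\end{theorem}

The proof rests on the following inequality.

\begin{lemma}\label{l_key}
Let $u,v\in\calF(\Omega)$ satisfy $u\le v$, with equality outside a compact set
$K\subset\Omega$. Let $h\in\calE(\Omega)$ satisfy
$\int_\Omega h\,(dd^cu)^n>-\infty$, and put
$\sigma=dd^ch\wedge(dd^cu)^{n-1}$. Then
\begin{equation}\label{key}
\int_K(v-u)\,d\sigma\le
\int_\Omega h\,(dd^cv)^n-\int_\Omega h\,(dd^cu)^n
\le\int_K(-u)\,d\sigma<+\infty.
\end{equation}
\end{lemma}

\begin{proof}
In the middle term the contributions of $\Omega\setminus K$ are finite and
cancel, by locality. So all three terms depend only on the values of $h$ near
$K$. Replacing $h$ by $h_\omega\ge h$, where $K\subset\omega$, we may assume
that $h\in\calF(\Omega)$. Put
$$A=e(h,u,\dots,u),\qquad B=e(h,v,u,\dots,u),\qquad C=e(h,v,\dots,v).$$
By monotonicity, $C\le B\le A<+\infty$. The middle term is $A-C$. By symmetry,
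$A=\int_\Omega(-u)\,d\sigma$ and $B=\int_\Omega(-v)\,d\sigma$, so the left term
is $A-B$. This gives the first inequality. Using symmetry again, and cancelling
the contributions of $\Omega\setminus K$, we get
\[
A-C=\int_K(-u)\,d\sigma-\int_K(-v)\,dd^ch\wedge(dd^cv)^{n-1}
\le\int_K(-u)\,d\sigma\le A.\qedhere
\]
\end{proof}

For $h=-1$ we have $\sigma=0$, so the lemma shows that sweeping preserves mass:
\begin{equation}\label{mass}
\int_\Omega(dd^cu^j)^n=\int_\Omega(dd^cu)^n.
\end{equation}
The two statements in the next lemma are well known (see \cite{Ceg04,Ceg08})
and also serve as background in \cite{CK}. We prove them for completeness.

\begin{lemma}\label{l_known}
Let $u\in\calF(\Omega)$.
\begin{enumerate}[(a)]
\item $u^j\nearrow0$ outside a pluripolar set.
\item If $h\in PSH^-(\Omega)$ is bounded, then $dd^ch\wedge(dd^cu)^{n-1}$
vanishes on pluripolar sets.
\end{enumerate}
\end{lemma}

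\begin{proof}
(a) Take $\rho\in\calE_0(\Omega)$ with $\rho<0$, and let
$g=\max\,\{(\lim u^j)^*,\rho\}\in\calE_0(\Omega)$. Since $g\ge u^j$,
monotonicity, (\ref{uj}) and (\ref{mass}) give
$$\int_\Omega(-\rho)\,(dd^cg)^n\le\int_\Omega(-\rho)\,(dd^cu^j)^n\le
\sup_{\Omega\setminus\Omega_j}(-\rho)\int_\Omega(dd^cu)^n\longrightarrow0.$$
So $g=0$ by Lemma \ref{l_basic}(i). Hence $(\lim u^j)^*=0$, and Lemma
\ref{l_basic}(ii) applies.

(b) By locality we may assume that $h\in\calF(\Omega)$. For every
$\psi\in\calF(\Omega)$,
$$e(\psi,h,u,\dots,u)=e(h,\psi,u,\dots,u)\le
\sup_\Omega|h|\int_\Omega(dd^c(\psi+u))^n<+\infty.$$
So the measure vanishes on $\{\psi=-\infty\}$, and Lemma \ref{l_basic}(iii)
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
(i) Lemma \ref{l_key}, with $v=u^j$ and $K=\bar\Omega_j$, shows that $u$ is
finite $\sigma$-almost everywhere and that
$$\int_\Omega(u^j-u)\,d\sigma\le
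\int_\Omega h\,(dd^cu^j)^n-\int_\Omega h\,(dd^cu)^n
\le\int_\Omega(-u)\,d\sigma.$$
By Lemma \ref{l_known}(a) and monotone convergence, the left term tends to the
right term. This proves (\ref{formula}). The limit is finite because the middle
term is at most $-\int_\Omega h\,(dd^cu)^n$.

(ii) By (\ref{mass}) we may subtract a constant from $h$, so that $h\le0$. Now
use (i) and Lemma \ref{l_known}(b).

(iii) A real polynomial $p$ equals $(p+c|z|^2)-c|z|^2$, which for large $c$ is
a difference of bounded plurisubharmonic functions on $\Omega$. By (ii),
$\int_\Omega p\,(dd^cu^j)^n$ has a limit that is independent of $\{\Omega_j\}$.
Polynomials are dense in $C(\bar\Omega)$ and the masses are constant by
(\ref{mass}), so the measures converge weak* to a measure of the same mass. By
(\ref{uj}) it vanishes on each $\Omega_j$, hence on $\Omega$.
\end{proof}

Let us compare this with earlier work. Demailly \cite{Dem} treats continuous
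exhaustion functions $u$ of finite mass, with $\max\,\{u,r\}$, $r\nearrow0$, in
place of $u^j$. Cegrell and Kemppe \cite{CK} first construct $\mu_u$, and then
prove (\ref{formula}) separately from four auxiliary claims. They obtain the
finiteness of $\int_\Omega u\,d\sigma$ by approximating $h$ and applying a
convergence theorem for Monge-Amp\`ere measures. They then expand the error in
(\ref{formula}) as a telescoping sum of mixed terms, and estimate each term by a
further chain of integrations by parts. We are not aware of a later
simplification. The recent integration by parts formula of Do and Le \cite{DL}
concerns functions that are bounded near the boundary.

Localizing $h$, using monotonicity, and passing to the limit by Lemma
\ref{l_known}(a) are ideas from \cite{CK}, and the lower bound in (\ref{key})
is implicit there. What we add is the upper bound, which comes from discarding
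one nonnegative integral. Because the two bounds have the same limit, no error
terms remain to be estimated. Finiteness, conservation of mass and the
existence of $\mu_u$ all follow from the same inequality.

\begin{remark}\label{rem_pp}
The hypothesis on pluripolar sets in Theorem \ref{th_main}(i) follows from the
other hypotheses. Indeed, Lemma 4.4 in \cite{ACCP} gives
$$\sigma(P)\le\Big(\int_P(dd^ch)^n\Big)^{1/n}
\Big(\int_P(dd^cu)^n\Big)^{(n-1)/n}$$
for every pluripolar Borel set $P\subset\subset\Omega$. If
$P\subset\{h=-\infty\}$, the second factor is zero because $h$ is
$(dd^cu)^n$-integrable. If $P\subset\{h>-\infty\}$, the first factor is zero,
because the pluripolar part of $(dd^ch)^n$ is carried by $\{h=-\infty\}$
\cite[Theorem 5.11]{Ceg04}.
\end{remark}

\section{Boundary values with respect to $\mu_u$}\label{sec_bdryval}

\noindent
Let $u\in\calF(\Omega)$ and $g\in PSH(\Omega)\cap L^\infty(\Omega)$. As
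observed in \cite{CK}, the identity $2ab=(a+b)^2-a^2-b^2$, applied to
nonnegative functions, shows that differences of bounded plurisubharmonic
functions form an algebra. This algebra contains $pg$ for every real polynomial
$p$, so $g\,(dd^cu^j)^n$ converges weak* by Theorem \ref{th_main}(ii). The
density $g^u$ of the limit with respect to $\mu_u$ is the boundary value of $g$
in the sense of \cite{CK}.

For $u\in\calF^a(\Omega)$, the next two results are Theorems 5.3 and 5.4 in
\cite{CK}. The use of quasicontinuity and extremal functions in the first proof
is taken from there.

\begin{theorem}\label{th_equal}
Let $u\in\calF(\Omega)$, and let $g$ be a bounded plurisubharmonic function on a
bounded domain $W\supset\bar\Omega$. Then $g\,(dd^cu^j)^n$ tends weak* to
$g\,d\mu_u$.
\end{theorem}

\begin{proof}
Assume that $|g|\le1$. Write $u^0=u$ and $\nu_j=(dd^cu^j)^n$, and take a ball
$\mathbb B\supset\bar W$. By the quasicontinuity theorem \cite{BT82}, there are
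decreasing open sets $U_k\subset W$, whose capacities relative to $\mathbb B$
tend to $0$, such that $g|_{W\setminus U_k}$ is continuous. The extremal
functions
$$h_k=\sup\,\{\varphi\in PSH^-(\mathbb B):\varphi\le-1\text{ on }U_k\}\ge-1$$
are then plurisubharmonic and increase to $0$ outside a pluripolar Borel set
$P$ \cite{BT82}.

Put $\veps_k=\limsup_j\nu_j(U_k)$. Since $U_k$ is open,
$\mu_u(U_k)\le\veps_k$. By Tietze's theorem, $g$ agrees on
$\bar\Omega\setminus U_k$ with a function in $C(\bar\Omega)$ bounded by $1$.
Hence, for $f\in C(\bar\Omega)$ with $|f|\le1$,
$$\limsup_{j\to\infty}\Big|\int_\Omega fg\,d\nu_j-\int_\dOmega fg\,d\mu_u\Big|
\le4\veps_k.$$
For $j>i\ge0$, Lemma \ref{l_key} applied to $u^i\le u^j$ gives
$$\nu_j(U_k)\le\int_\Omega(-h_k)\,d\nu_j\le\int_\Omega(-h_k)\,d\nu_i.$$
Thus $\lim_k\veps_k\le\nu_i(P)$ for every $i$. If $u\in\calF^a(\Omega)$, taking
$i=0$ completes the proof.

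In general, $u^i\ge u$ implies that $\nu_i\le\nu_0$ on pluripolar Borel sets
(Lemma 4.1 in \cite{ACCP} and the remark following it). So
$\nu_i(P)=\nu_i(P\setminus\Omega_i)\le\nu_0(\Omega\setminus\Omega_i)$, which
tends to $0$ as $i\to\infty$.
\end{proof}

\begin{corollary}\label{cor_H}
Let $u,\psi\in\calF(\Omega)$ and $H\in PSH^-(\Omega)\cap L^\infty(\Omega)$. Let
$g\in PSH(\Omega)$ satisfy $H+\psi\le g\le H$ and
$\int_\Omega g\,(dd^cu)^n>-\infty$. Then
$\int_\Omega|g-H|\,(dd^cu^j)^n\to0$. In particular, $g\,(dd^cu^j)^n$ tends weak*
to $H^u\,d\mu_u$.
\end{corollary}

\begin{proof}
The function $h=\max\,\{\psi,g\}$ is in $\calF(\Omega)$, is
$(dd^cu)^n$-integrable, and satisfies $|g-H|\le-h$. By Remark \ref{rem_pp},
formula (\ref{formula}) applies to $h$. Its right hand side is zero by Theorem
\ref{th_pi}.
\end{proof}

\section{Arbitrary boundary measures}\label{sec_more}

\noindent
Not every measure $\mu$ on $\dOmega$ is of the form $\mu_u$. Theorem 6.1 in
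\cite{CK} therefore provides a substitute for sweeping: it approximates $\mu$
by Monge-Amp\`ere measures along which bounded functions in $\calF(\Omega)$
have boundary value zero. It assumes that $\Omega$ is nowhere thin at its
boundary and has an approximation property for $\calF(\Omega)$. It also assumes
that $\mu$ vanishes on pluripolar sets and satisfies a Jensen inequality with
respect to a suitable measure on $\Omega$. The following statement contains that
theorem, since $\calE_0\subset\calF^a$, and needs none of these assumptions.

\begin{theorem}\label{th_more}
Let $\mu$ be a finite measure on $\dOmega$, and let
$\mathbb B\supset\bar\Omega$ be a ball. There are functions
$w_k\in\calE_0(\mathbb B)$ such that the measures $(dd^cw_k)^n$ have compact
support in $\Omega$, have mass $\mu(\dOmega)$, tend weak* to $\mu$, and satisfy
$$\lim_{k\to\infty}\int_\Omega|t|\,(dd^cw_k)^n=0,
\quad\forall\,t\in\calF(\Omega).$$
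\end{theorem}

We use B{\l}ocki's inequality \cite{Bl93}, in the form given by Lemma 3.5 in
\cite{ACCP}: if $t\in\calF(\Omega)$, $v\in PSH(\Omega)$ and $-1\le v\le0$, then
\begin{equation}\label{blocki}
\int_\Omega|t|^n\,(dd^cv)^n\le n!\int_\Omega(dd^ct)^n.
\end{equation}
The point is that $(dd^cv)^n$ can have arbitrarily large mass near any boundary
point. On strictly pseudoconvex domains, Do and Do \cite{DD} use a related idea
to estimate the volume of sublevel sets of functions in $\calF(\Omega)$.

\begin{lemma}\label{l_local}
Let $D$ be a ball centred at a point of $\dOmega$, and let $\veps>0$. There is
a probability measure $\lambda$, with density in $C_0^\infty(D\cap\Omega)$,
such that
$$\int_\Omega|t|^n\,d\lambda\le\veps\int_\Omega(dd^ct)^n,
\quad\forall\,t\in\calF(\Omega).$$
\end{lemma}

\begin{proof}
By \cite{KR}, $\Omega$ has a smooth negative plurisubharmonic exhaustion
function $\rho$. Extended by zero, $\rho$ is continuous and nonconstant on $D$,
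and has a maximum at the centre. So it is not subharmonic on $D$, and there is
$\chi\in C_0^\infty(D)$ with $0\le\chi\le1$ and
$\int_\Omega\rho\,\Delta\chi\,dV<0$.

Let $\theta\ge-1$ be a smooth, convex, nondecreasing function on $\mathbb R$
with $\theta(s)=s$ for $s\ge-1/2$, and put $\rho_k=\theta(k\rho)/k$. Then
$\rho_k-\rho\in C_0^\infty(\Omega)$ and $\rho_k\to0$ uniformly, so
$$\int_\Omega\chi\,\Delta\rho_k\,dV\ge
\int_\Omega\chi\,\Delta(\rho_k-\rho)\,dV=
\int_\Omega(\rho_k-\rho)\,\Delta\chi\,dV\longrightarrow
-\int_\Omega\rho\,\Delta\chi\,dV>0.$$
Choose $R$ with $|z|<R$ on $\Omega$, and let
$v_k=\frac12(k\rho_k+R^{-2}|z|^2-1)$. This function is smooth and
plurisubharmonic, and $-1\le v_k\le0$. Expanding the product gives
$(dd^cv_k)^n\ge ck\,\Delta\rho_k\,dV$, where $c>0$ depends only on $n$ and $R$.
Hence $\int_{D\cap\Omega}(dd^cv_k)^n\to+\infty$.

Pick $k$ and $\eta\in C_0^\infty(D\cap\Omega)$, $0\le\eta\le1$, such that
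$m=\int_\Omega\eta\,(dd^cv_k)^n>n!/\veps$. By (\ref{blocki}), the measure
$\lambda=m^{-1}\eta\,(dd^cv_k)^n$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_more}]
Fix $k$. Partition $\dOmega$ into finitely many Borel sets $A_l$, each contained
in a ball $D_l$ of radius $1/k$ centred on $\dOmega$. Let $\lambda_l$ be given
by Lemma \ref{l_local} for $D_l$ and $\veps=1/k$, and put
$\mu_k=\sum_l\mu(A_l)\lambda_l$. This measure has mass $\mu(\dOmega)$ and
density in $C_0^\infty(\Omega)$. Since functions in $C(\bar\Omega)$ are
uniformly continuous, $\mu_k$ tends weak* to $\mu$. For $t\in\calF(\Omega)$,
H\"older's inequality gives
$$\int_\Omega|t|\,d\mu_k\le
\mu(\dOmega)\Big(\frac1k\int_\Omega(dd^ct)^n\Big)^{1/n}\longrightarrow0.$$
Finally, the Dirichlet problem in a ball is solvable for continuous nonnegative
densities \cite{BT76}. So there is
$w_k\in PSH(\mathbb B)\cap C(\bar{\mathbb B})$ with $w_k=0$ on
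$\partial\mathbb B$ and $(dd^cw_k)^n=\mu_k$, and this function belongs to
$\calE_0(\mathbb B)$.
\end{proof}

\end{document}
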